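\documentclass[12pt,twoside]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newenvironment{proof}{{\bf Proof}.\ }{\hfill $\square$\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ft}{f_{\triangle}}
\newcommand{\av}[1]{\langle #1 \rangle}

\begin{document}

\title{Sharp asymptotics of enstrophy growth \\
in the viscous Burgers equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the maximal enstrophy of solutions of the viscous Burgers equation on the unit circle
for arbitrary initial data of large enstrophy $\cE$. It equals the peak dissipation in the shocks
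of the inviscid solution, up to an error $\cO(\cE^{5/4}\sqrt{\log\cE})$ which is uniform in the data
and optimal in both directions. This removes the symmetry, convexity and smoothness
hypotheses from the scaling laws of Pelinovsky. His law for the energy loss is shown to hold for all $C^1$
profiles and to fail for a Lipschitz one. For the maximizers of the Ayala--Protas problem,
we find two terms of the maximal enstrophy and prove that the energy lost before the peak
is asymptotic to a constant times $\cE^{3/4}$.
\end{abstract}

\vspace{1cm}

A smooth solution of the three-dimensional Navier--Stokes equations can be continued for as long as its
enstrophy stays finite, so it is natural to ask how much enstrophy a viscous flow can produce.
Lu and Doering \cite{LD} maximized the instantaneous rate of production. Ayala and Protas \cite{AP}
maximized the growth over a finite time, with the Burgers equation as a model.
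The research that followed is surveyed in \cite{Protas}.

We work on $\T=\R/\mathbb{Z}$, represented by $[-\frac12,\frac12]$, with the Cauchy problem
\begin{equation}
\label{Burgers}
u_t+2uu_x=u_{xx},\qquad u|_{t=0}=u_0\in H^1_{\rm per}(\T).
\end{equation}
All initial data have zero mean, as can be arranged by a Galilean transformation.
The energy $K(u)=\frac12\int_\T u^2dx$ and the enstrophy $E(u)=\frac12\int_\T u_x^2dx$ satisfy
\begin{equation}
\label{balance}
\frac{dK(u)}{dt}=-2E(u),\qquad \frac{dE(u)}{dt}\le\frac32E^{5/3}(u),
\end{equation}
see \cite{LD,P1}. We write $\cE=E(u_0)$. The function $E(u(t))$ is continuous on $[0,\infty)$ and tends to zero.
Let $T_*$ be any time at which it is maximal, and let $u_*=u(\cdot,T_*)$. By (\ref{balance}),
\begin{equation}
\label{integral}
E^{1/3}(u_*)-\cE^{1/3}\le\frac14\left[K(u_0)-K(u_*)\right].
\end{equation}

The problem of Ayala and Protas is to maximize $E(u_*)$ for a given $\cE$. Their computations suggested
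\begin{equation}
\label{laws}
T_*\asymp\cE^{-1/2},\qquad E(u_*)\asymp\cE^{3/2},\qquad K(u_*)\asymp\cE,
\end{equation}
where $\asymp$ means that the ratio of the two sides stays between positive constants as $\cE\to\infty$.
For the energy loss $K(u_0)-K(u_*)$ they gave only the exponent $0.68\pm0.25$, as reported in \cite{P1,P2}.
The exponent $\frac12$ would make (\ref{integral}) sharp.

Pelinovsky \cite{P2} proved (\ref{laws}), together with $K(u_0)-K(u_*)\asymp\cE$, for $u_0=kf$ and $k\to\infty$,
where $f$ is a fixed odd $C^3$ function that is convex on $[0,\frac12]$. He asked whether these bounds stay sharp
for less regular data. Albritton and De Nitti \cite{AD} then proved $E(u_*)\le C(\cE+\cE^{3/2})$ for all
$u_0\in H^1_{\rm per}(\T)$; an earlier bound of Biryuk \cite{Biryuk} involved higher norms of the data.
They also obtained a lower bound of order $\cE^{3/2}$ for a particular profile from a time average of the inviscid dissipation.
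For smooth data with a nondegenerate shock, the inviscid limit is described in detail in \cite{CG,WYZ}.
These results do not give the peak enstrophy of a general solution, or the energy loss of the maximizers.

We answer both questions. Let $U$ be the entropy solution of $U_t+2UU_x=0$ with $U|_{t=0}=u_0$, and set
$$
\cD(u_0):=\max_{t>0}\ \frac1{12}\sum_{x\in\T}|U(x+,t)-U(x-,t)|^3 .
$$
The maximum exists by Lemma \ref{l-inviscid} below, and $\cD(kf)=k^3\cD(f)$ for $k>0$.
The first theorem applies to every solution.

\begin{theorem}
\label{t-uniform}
There is an absolute constant $C$ such that, for every $u_0\in H^1_{\rm per}(\T)$ with $\cE\ge2$,
\begin{equation}
\label{main}
|E(u_*)-\cD(u_0)|\le C\,\cE^{5/4}\sqrt{\log\cE}.
\end{equation}
The remainder is optimal in both directions: there is $c>0$ such that, for every large $\cE$ and
either choice of sign, some $u_0$ with $E(u_0)=\cE$ satisfies
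$\pm[E(u_*)-\cD(u_0)]\ge c\,\cE^{5/4}\sqrt{\log\cE}$.
\end{theorem}

The second theorem settles the question of regularity raised in \cite{P2}.
Let $\ft$ be the odd periodic triangular wave with $\ft(x)=|x-\frac14|-\frac14$ on $[0,\frac12]$.

\begin{theorem}
\label{t-profile}
Let $u_0=kf$, where $f\in H^1_{\rm per}(\T)$ is fixed and nonzero, and let $k\to\infty$.
Then $\cD(f)>0$, the three laws (\ref{laws}) hold, and
$$
E(u_*)=k^3\cD(f)+\cO(k^{5/2}\sqrt{\log k}),\qquad
c\,\cE^{3/4}\le K(u_0)-K(u_*)\le C\cE,
$$
with $c,C>0$ depending on $f$. Moreover, $K(u_0)-K(u_*)\asymp\cE$ for every $f\in C^1_{\rm per}(\T)$,
whereas $K(u_0)-K(u_*)\asymp\cE^{3/4}$ for $f=\ft$.
\end{theorem}

The maximizers are governed by a boundary layer at the corners of $\ft$.
For $W\in H^2_{\rm loc}(\R)$ with $\int_\R e^{-W}dz=1$, define
\begin{equation}
\label{J}
\cJ(W):=\int_\R\Big[P(1-P)+\big(P-\tfrac12W''\big)^2\Big]dz,\qquad P(z):=\int_{-\infty}^ze^{-W(s)}ds .
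\end{equation}
We shall prove that $\cJ$ has a minimizer $W_*$, unique up to translation, and that
$$
\gamma:=\inf\cJ,\qquad p:=-\lim_{z\to-\infty}W_*'(z)
$$
are finite and positive. We have no closed formulas for these two numbers.

\begin{theorem}
\label{t-max}
For large $\cE$, the supremum of $E(u_*)$ subject to $E(u_0)=\cE$ is attained. After a translation,
every maximizer $u_0$ is odd and convex on $[0,\frac12]$. Let $k=\sqrt{2\cE}\to\infty$. Then the maximizers
satisfy $u_0/k\to\ft$ in $H^1_{\rm per}(\T)$,
\begin{equation}
\label{two-terms}
E(u_*)=\frac{k^3}{96}-\frac{\gamma}{8}k^{5/2}+o(k^{5/2}),\qquad
T_*\sim\frac1{2k},\qquad K(u_*)\sim\frac{k^2}{96},
\end{equation}
and
\begin{equation}
\label{loss}
K(u_0)-K(u_*)\sim\frac{p}{24}\,k^{3/2}=\frac p{24}\,(2\cE)^{3/4}.
\end{equation}
\end{theorem}

Thus the exponent left undecided by the computations is $\frac34$. For the maximizers,
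the right side of (\ref{integral}) exceeds the left side by a factor of order $\cE^{1/4}$.

As an illustration, let $f$ be odd and convex on $[0,\frac12]$. The only inviscid shock is at the origin,
and $\cD(f)=\frac23\max|f|^3$. The arXiv version of \cite{P2} has $\frac12$ in place of $\frac23$;
the value $\frac23$ agrees with the enstrophy $\frac23a^3$ of the steady shock $-a\tanh(ax)$.
The smaller remainder $\cO(k^2)$ given there for $C^3$ profiles of this kind does not extend to Lipschitz profiles.
For $\ft$ the remainder is exactly of order $k^{5/2}$, by (\ref{two-terms}) and (\ref{tri-lower}) below.

\medskip

The rest of the paper contains the proofs. We first derive a monotonicity formula for the enstrophy,
which takes the place of the Laplace method and gives (\ref{main}). We then prove Theorem \ref{t-profile},
the optimality of (\ref{main}), and Theorem \ref{t-max}, in this order.

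Write $u_0=kf$ and $u(x,t)=kw(x,\tau)$ with $\tau=2kt$. Then
$$
w_\tau+ww_x=\frac1{2k}w_{xx},\qquad
\eps(\tau):=\frac{E(u(t))}{k^3}=\frac1{2k}\int_\T w_x^2dx=-\frac{dK(w)}{d\tau}.
$$
Unless stated otherwise, $\|f'\|_{L^2}\le1$ and $k\ge2$, so that $\max f-\min f\le\frac12$.
The choice $k=\sqrt{2\cE}$ gives $\|f'\|_{L^2}=1$. The positive constants $c,C$ may change from line to line
and never depend on $k$. Set
$$
F(y):=\int_0^yf(s)ds,\qquad \phi_{x,\tau}(y):=F(y)+\frac{(x-y)^2}{2\tau},\qquad \Phi:=\phi_{0,\tau}.
$$
Let $\av{\cdot}$, or $\av{\cdot}_x$, be the average in $y\in\R$ with respect to the probability density
$$
\rho_x(y):=\frac{e^{-k\phi_{x,\tau}(y)}}{I(x)},\qquad I(x):=\int_\R e^{-k\phi_{x,\tau}(y)}dy,
$$
and let $m$ and $V$ be its mean and variance. The Cole--Hopf formula \cite{Cole,Hopf} reads
\begin{equation}
\label{CH}
w=-\frac1k\partial_x\log I=\frac{x-m}{\tau}=\av{f},\qquad m_x=\frac{kV}{\tau},\qquad w_x=\frac1\tau-\frac{kV}{\tau^2}.
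\end{equation}
Since $m_x>0$ and $m(x+1)=m(x)+1$, we may regard $V$ as a $1$-periodic function of $m$.
From $\int_\T w_x^2dx=\tau^{-2}(\int_\T m_x^2dx-1)$ we obtain
\begin{equation}
\label{variance}
\tau^3\eps(\tau)+\frac{\tau}{2k}=\frac12\int_0^1V\,dm .
\end{equation}

Let $v$ be the entropy solution of $v_\tau+vv_x=0$ with $v|_{\tau=0}=f$, and let
$$
D(\tau):=\frac1{12}\sum_{x\in\T}|v(x+,\tau)-v(x-,\tau)|^3 .
$$
Then $\cD(f)=\max D$. We use the following classical facts; see \cite{Hopf,Dafermos} for (a) and (b),
and \cite{Angenent} for Sturm's theorem (c).

\begin{proposition}
\label{p-classical}
Let $f\in H^1_{\rm per}(\T)$ and $\tau>0$.

{\rm(a)} Let $y_-(x)\le y_+(x)$ be the extreme minimizers of $\phi_{x,\tau}$. Then $v=\partial_x\min\phi_{x,\tau}$
and $v(x\pm,\tau)=(x-y_\pm(x))/\tau$. The intervals $[y_-(x),y_+(x)]$ cover $\R$, and $y_+(x)\le y_-(x')$ for $x<x'$.

{\rm(b)} The total variations of $v(\cdot,\tau)$ and $w(\cdot,\tau)$ on $\T$ are at most
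$\min\{\|f'\|_{L^1},2/\tau\}$, and $K(f)-K(v(\tau))=\int_0^\tau D(s)ds$.

{\rm(c)} For each $\xi\in\R$, the number of sign changes of $w(\cdot,\tau)-\xi$ on $\T$ does not increase with $\tau$.
\end{proposition}

A minimizer $y$ determines $x=y+\tau f(y)$, so the intervals in (a) are disjoint. We call them the
\emph{Hopf intervals} at time $\tau$, and write $\ell_\tau(y)\le1$ for the length of the one containing $y$. Thus
\begin{equation}
\label{D-length}
12\tau^3D(\tau)=\int_0^1\ell_\tau^2(y)dy .
\end{equation}

\begin{lemma}
\label{l-inviscid}
The Hopf interval containing a given point grows with $\tau$ and is right-continuous in $\tau$.
The function $\tau^3D(\tau)$ is nondecreasing and right-continuous, and
\begin{equation}
\label{D-bound}
D(\tau)\le\frac1{12}\Big(\frac{\tau}{1+\tau^2}\Big)^3 .
\end{equation}
In particular, $D$ is upper semicontinuous and attains its maximum.
\end{lemma}

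\begin{proof}
Let $a<b$ minimize $\phi_{x,\tau}$ and let $\tau'>\tau$. For every $x'$ the difference
$\phi_{x',\tau'}-\phi_{x,\tau}$ is strictly concave, so no point of $(a,b)$ minimizes $\phi_{x',\tau'}$.
Hence $[a,b]$ lies in one Hopf interval at time $\tau'$. As $\tau'\downarrow\tau$, the two endpoints of the interval
containing a given point converge to minimizers of one function $\phi_{x,\tau}$. This gives right-continuity,
and (\ref{D-length}) transfers both properties to $\tau^3D$.

Let $S\subset\T$ be the union of the nondegenerate Hopf intervals. Since $f(y_+)-f(y_-)=-(y_+-y_-)/\tau$,
$$
\frac{|S|}{\tau}=-\int_\T f'\,({\bf 1}_S-|S|)\,dy\le\sqrt{|S|(1-|S|)} .
$$
The sum of the jumps of $v$ is therefore $|S|/\tau\le\tau/(1+\tau^2)$, which implies (\ref{D-bound}).
\end{proof}

The next lemma rests on the rate $k^{-1}\log k$ for the potential of $w$. This rate is known from the theory of
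quadratic Hamilton--Jacobi equations \cite{CD,QSTY}, and we include the short argument.

\begin{lemma}
\label{l-energy}
Let $\tau\ge1/k$ and let $y_0$ minimize $\phi_{x,\tau}$. Then
\begin{equation}
\label{tails}
\rho_x\le Ck,\qquad \rho_x(y_0+s)\le Cke^{-ks^2/(4\tau)}\quad\mbox{for }|s|\ge2\tau,
\end{equation}
and $|K(w(\tau))-K(v(\tau))|\le Ck^{-1}\log k$. The constant is absolute.
\end{lemma}

\begin{proof}
We have $\phi_{x,\tau}'(y_0+s)=f(y_0+s)-f(y_0)+s/\tau$, and hence
$$
\Big|\phi_{x,\tau}(y_0+s)-\phi_{x,\tau}(y_0)-\frac{s^2}{2\tau}\Big|\le\frac{|s|}2 .
$$
Put $Z(x)=I(x)e^{k\min\phi_{x,\tau}}$. Integration over $|s|\le1/k$ gives $Z\ge c/k$, and (\ref{tails}) follows.
Also $Z\le4\tau+\sqrt{4\pi\tau/k}\le C\tau$. Since $v-w=k^{-1}\partial_x\log Z$, an integration by parts
and Proposition \ref{p-classical}(b) give
$$
|K(v)-K(w)|=\frac1{2k}\Big|\int_\T\log Z\;d(v+w)\Big|\le\frac Ck\log(Ck\tau)\min\{1,\tau^{-1}\}\le\frac{C\log k}k .
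$$
\end{proof}

To pass from the energy to its derivative we need a monotonicity formula. Let
\begin{equation}
\label{q}
q(y):=(y-m)^2-\frac{\av{(y-m)^3}}{V}(y-m)-V
\end{equation}
be the monic quadratic polynomial with $\av q=\av{yq}=0$.

\begin{lemma}
\label{l-monotone}
For all $\tau>0$,
\begin{equation}
\label{monotone}
\frac d{d\tau}\Big(\tau^3\eps+\frac\tau{2k}\Big)=\frac k{4\tau^2}\int_0^1\av{q^2}\,dm>0 .
\end{equation}
If $F$ is replaced by $F+s\chi$ with $\chi\in H^2_{\rm per}(\T)$, then
\begin{equation}
\label{variation}
\partial_s\eps|_{s=0}=-\frac k{2\tau^3}\int_0^1\av{q\chi}\,dm .
\end{equation}
\end{lemma}

\begin{proof}
Up to an affine function of $y$, $\log\rho_x$ equals $-kF-ky^2/(2\tau)$. Differentiate in $\tau$ or in $s$,
adjusting $x$ so that $m$ stays fixed. The derivative $g$ of $\log\rho_x$ equals $ky^2/(2\tau^2)$ or $-k\chi$,
respectively, up to an affine function. Mass and mean are fixed, so $\av g=\av{yg}=0$.
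The derivative of $V$ is thus $\av{y^2g}=\av{qg}$, which equals $k\av{q^2}/(2\tau^2)$ or $-k\av{q\chi}$.
It remains to use (\ref{variance}).
\end{proof}

\begin{remark}
In the original variables, (\ref{monotone}) says that $8t^3E(u(t))+t$ increases along every solution of (\ref{Burgers}).
The inequality $\av{q^2}\ge0$ is Pearson's inequality between kurtosis and skewness.
\end{remark}

\begin{lemma}
\label{l-sandwich}
Let $\eta=(k^{-1}\log k)^{1/2}$. For all $\tau>0$, with an absolute constant $C$,
\begin{equation}
\label{sandwich}
\eps(\tau)\le D(\tau+\eta)+C\eta,\qquad D(\tau)\le\eps(\tau+\eta)+C\eta .
\end{equation}
\end{lemma}

\begin{proof}
If $\tau\le k^{-1/3}$, then $t\le\frac12k^{-4/3}$, and (\ref{balance}) gives
$E^{-2/3}(u(t))\ge(k^2/2)^{-2/3}-t\ge k^{-4/3}$. Hence $\eps(\tau)\le1/k$. Also $D(\tau)\le1/k$ by (\ref{D-bound}),
so (\ref{sandwich}) holds.

Let $\tau\ge k^{-1/3}$. Then $\eta\le C\tau$, and we put $\mu=(1+\eta/\tau)^3$. For $\tau\le s\le s'\le\tau+\eta$,
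Lemmas \ref{l-inviscid} and \ref{l-monotone} give
$$
D(s)\le\mu D(s'),\qquad \eps(s)\le\mu\eps(s')+\eta .
$$
By Lemma \ref{l-energy}, the averages of $\eps$ and $D$ over $[\tau,\tau+\eta]$ differ by at most $C\eta$. Therefore
$$
\eps(\tau)\le\mu^2D(\tau+\eta)+C\eta,\qquad \mu^{-2}D(\tau)\le\eps(\tau+\eta)+C\eta .
$$
Since $\mu^2-1\le C\eta/\tau$ and $D(s)\le s$, these inequalities imply (\ref{sandwich}).
\end{proof}

Taking suprema in (\ref{sandwich}) gives $|\max\eps-\max D|\le C\eta$. With $k=\sqrt{2\cE}$, this is the bound (\ref{main}).

\medskip

We turn to Theorem \ref{t-profile}, for which we need two more lemmas. The first shows that at a peak of the enstrophy,
some density $\rho_x$ is concentrated near two points on the scale $k^{-1/2}$.

\begin{lemma}
\label{l-points}
Fix $\kappa>0$. Suppose that $\kappa\le\tau\le1/\kappa$, $\eps(\tau)\ge\kappa$ and $\eps'(\tau)=0$. Then
\begin{equation}
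\label{q-small}
\int_0^1\av{q^2}\,dm\le\frac Ck .
\end{equation}
If $k$ is large, there are $x\in[-\frac12,\frac12]$ and $y_1<y_2<y_3<y_4\le y_1+C$ such that
$$
y_2-y_1\le Ck^{-1/2},\qquad y_4-y_3\le Ck^{-1/2},\qquad (-1)^j\phi_{x,\tau}'(y_j)\ge ck^{-1/2}.
$$
The constants and the threshold for $k$ depend only on $\kappa$.
\end{lemma}

\begin{proof}
Lemma \ref{l-sandwich} gives $\eps\le C$, so (\ref{q-small}) follows from (\ref{monotone}).
By (\ref{tails}), the second and third central moments of $\rho_x$ are bounded. By (\ref{variance}), $V\ge c$
on a set of $m\in[0,1]$ of measure at least $c$. We can therefore choose $x$ with $V\ge c$ and $\av{q^2}\le C/k$,
and by periodicity $|x|\le\frac12$.

By (\ref{q}), the roots $\alpha<m<\beta$ of $q$ are at distances between $c$ and $C$ from $m$.
The distance $d(y)$ from $y$ to $\{\alpha,\beta\}$ is at most $C|q(y)|$, so $\av{d^2}\le C/k$.
If $\theta$ is the mass to the right of $(\alpha+\beta)/2$, then $|m-\alpha-\theta(\beta-\alpha)|\le\av d$.
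Hence $c\le\theta\le1-c$. By Chebyshev's inequality, a mass at least $c$ lies within $Ck^{-1/2}$ of each root.
Within this distance of each root there is thus a point where $\rho_x\ge c_1\sqrt k$.
The total mass is $1$, so on each side of such a point, within the distance $e/(c_1\sqrt k)$, the density
drops to $c_1\sqrt k/e$ or less. The mean value theorem for $\log\rho_x$ yields the four points.
\end{proof}

For odd $f$, let $\hat\rho$ be the probability density on $[0,\frac12]$ proportional to $e^{-k\Phi}$,
and let $\bar y$ be its mean.

\begin{lemma}
\label{l-odd}
Let $f\in H^1_{\rm per}(\T)$ be odd, with no restriction on its norm. Then
\begin{equation}
\label{odd-lower}
\eps(\tau)\ge\frac23\Big(\frac{\bar y}\tau\Big)^3-\frac1{2k\tau^2}.
\end{equation}
If $0\le\sigma<\tau$ and $|w(\cdot,\sigma)|\le M$, then
\begin{equation}
\label{odd-upper}
\eps(\tau)\le\frac14\int_\T(M^2-f^2)_+|f'|\,dx+\frac{\|f'\|_{L^1}}{2k(\tau-\sigma)} .
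\end{equation}
If $f$ is convex on $[0,\frac12]$, the first term in (\ref{odd-upper}) is at most $\frac23M^3$.
\end{lemma}

\begin{proof}
The density $\rho_0$ is even. With $\xi=kx/\tau$, Chebyshev's inequality for increasing functions of $|y|$ gives
\begin{equation}
\label{tilt}
V+m^2=\frac{\av{y^2\cosh\xi y}_0}{\av{\cosh\xi y}_0}\ge\av{y^2}_0\ge\bar y^2 .
\end{equation}
Integrating $V\ge\bar y^2-m^2$ over $|m|\le\bar y\le\frac12$ and using (\ref{variance}), we get (\ref{odd-lower}).

Next, let $\zeta=(x-y)/\tau$, so that $\phi_{x,\tau}'=f-\zeta$. Integration by parts gives
$\av{(f-\zeta)(\zeta-w)}=-1/(k\tau)$. Thus ${\rm Var}\,\zeta={\rm Cov}(f,\zeta)+1/(k\tau)$, which implies
${\rm Var}\,\zeta\le{\rm Var}f+2/(k\tau)$. We apply this to the solution restarted at time $\sigma$,
whose initial datum has variance at most $M^2-w^2$. By (\ref{CH}),
$$
-k(M^2-w^2)-\frac1{\tau-\sigma}\le w_x\le\frac1{\tau-\sigma}.
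$$
Since $\int_\T(M^2-w^2)w_x\,dx=0$, it follows that
$$
\eps(\tau)\le\frac14\int_\T(M^2-w^2)|w_x|\,dx+\frac{\|w_x\|_{L^1}}{2k(\tau-\sigma)} .
$$
By Proposition \ref{p-classical}(c), almost every value is taken by $w(\cdot,\tau)$ at most as often as by $f$.
The area formula now gives (\ref{odd-upper}). If $f$ is convex on $[0,\frac12]$, it takes almost every value
at most twice on $\T$, which proves the last claim.
\end{proof}

We can now prove Theorem \ref{t-profile}. Normalize $\|f'\|_{L^2}=1$. Since $v(\tau)\to0$, we have
$K(v(\tau))=\int_\tau^\infty D\,ds$, so $D\not\equiv0$ and $\cD(f)>0$. The formula for $E(u_*)$ is then (\ref{main}).
Let $\tau_0=\inf\{\tau:D(\tau)>0\}$. By Lemma \ref{l-inviscid}, $D>0$ on $(\tau_0,\infty)$, and the set $\mathcal T$ of
maximum points of $D$ is a compact subset of $(0,\infty)$. By (\ref{sandwich}), (\ref{D-bound}) and upper semicontinuity,
the distance from $\tau_k:=2kT_*$ to $\mathcal T$ tends to zero. Lemma \ref{l-energy} gives
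\begin{equation}
\label{K-formula}
K(u_*)=k^2\int_{\tau_k}^\infty D\,ds+\cO(k\log k),\quad
K(u_0)-K(u_*)=k^2\int_0^{\tau_k}D\,ds+\cO(k\log k).
\end{equation}
This proves (\ref{laws}) and the upper bound on the loss. It also shows that the loss is of order $\cE$
if $\tau_0\notin\mathcal T$.

Suppose that $\tau_0\in\mathcal T$. For $\tau<\tau_0$ every point minimizes some $\phi_{x,\tau}$, so $\Phi$ is convex.
Hence $f'\ge-1/\tau_0$. Lemma \ref{l-points} at time $\tau_k$ gives
$$
ck^{-1/2}\le\phi_{x,\tau_k}'(y_2)-\phi_{x,\tau_k}'(y_3)\le\Big(\frac1{\tau_0}-\frac1{\tau_k}\Big)(y_3-y_2).
$$
Thus $\tau_k-\tau_0\ge ck^{-1/2}$. Since $D\ge c$ on $[\tau_0,\tau_k]$, the loss is at least $ck^{3/2}$.

This case cannot occur for $f\in C^1_{\rm per}(\T)$. Indeed, let $[a,b]$ be a nondegenerate Hopf interval at time $\tau_0$.
By convexity, $f'+1/\tau_0$ vanishes on $[a,b]$. The Hopf interval $[a',b']\supset[a,b]$ at time $\tau>\tau_0$ satisfies
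$$
\int_{a'}^{b'}\Big(f'+\frac1{\tau_0}\Big)dy=\Big(\frac1{\tau_0}-\frac1\tau\Big)(b'-a').
$$
The added length $\delta=(b'-a')-(b-a)$ tends to zero as $\tau\downarrow\tau_0$, and the left side is $o(\delta)$
by the continuity of $f'$. Hence $\delta/(\tau-\tau_0)\to\infty$. By (\ref{D-length}), $12\tau^3D$ increases by at least
$2(b-a)^2\delta$. The right derivative of $D$ at $\tau_0$ is therefore $+\infty$, contradicting $\tau_0\in\mathcal T$.

Finally, let $f=\ft$. On $[0,\frac12]$ we have
\begin{equation}
\label{tri-Phi}
\Phi(y)=\frac12\Big(\frac1\tau-1\Big)y^2+\Big(y-\frac14\Big)_+^2 .
\end{equation}
Thus $\tau_0=1$, $D(1)=\frac1{96}$, and $\mathcal T=\{1\}$ by (\ref{D-bound}). For $1/\tau=1-k^{-1/2}$,
formula (\ref{tri-Phi}) gives
\begin{equation}
\label{tri-density}
\hat\rho(y)\le C\sqrt k\,e^{-\sqrt k|y-1/4|/8}.
\end{equation}
Hence $\bar y=\frac14+\cO(k^{-1/2})$, and (\ref{odd-lower}) yields
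\begin{equation}
\label{tri-lower}
\max\eps\ge\frac1{96}-Ck^{-1/2}.
\end{equation}
The comparison principle gives $(x-\frac12)/(1+\sigma)\le w(x,\sigma)\le0$ on $[0,\frac12]$.
Using (\ref{odd-upper}) with $\sigma=\tau_k-k^{-1/2}$, we get $\eps(\tau_k)\le\frac1{12}(1+\sigma)^{-3}+k^{-1/2}$.
Together with (\ref{tri-lower}), this forces $\tau_k\le1+Ck^{-1/2}$. By (\ref{K-formula}), the loss is $\cO(k^{3/2})$,
and Theorem \ref{t-profile} is proved.

\medskip

We next show that the remainder in (\ref{main}) is optimal. We add narrow wells to the potential $F_\triangle$ of $\ft$.
They are deep enough to move the inviscid shock, but carry too little mass to affect the viscous one.
Fix $\omega\in C_c^\infty(-1,1)$ with $0\le\omega\le\omega(0)=1$. For large $k$, define $f=F'$ by
$$
F(y)=F_\triangle(y)-h\,\omega\Big(\frac{|y|-y_0}r\Big),\quad |y|\le\frac12,
$$
where
$$
h=\frac{\log k}{20k},\qquad r=k^{-3/5},\qquad y_0=\frac14\pm\frac{\sqrt h}2 .
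$$
Note that $r\ll\sqrt h\ll h/r$ and $(h/r)^2\ll k^{-1/2}$. The supremum norm and the total variation of $f-\ft$
are $\cO(h/r)$, and $\|f'-\ft'\|_{L^2}^2=\cO(h^2/r^3)\to0$. Hence $E(kf)\sim k^2/2$, and by continuity in $k$
it takes every large value.

We claim that for both choices of $y_0$,
\begin{equation}
\label{wells}
\max\eps=\frac1{96}+\cO(k^{-1/2}).
\end{equation}
The ratio $e^{-kF}/e^{-kF_\triangle}$ lies in $[1,k^{1/20}]$ and equals $1$ outside the wells. For $1/\tau=1-k^{-1/2}$,
(\ref{tri-density}) shows that the well adds a relative mass $\cO(k^{1/20}r\sqrt k)=\cO(k^{-1/20})$ to $\hat\rho$,
at a distance $\cO(\sqrt h)$ from $\frac14$. Thus $\bar y=\frac14+\cO(k^{-1/2})$, and (\ref{tri-lower}) persists.

For the upper bound, consider the time $\sigma=\frac14$. The unperturbed phase $\phi_{x,\sigma}$ has second derivative
in $[3,5]$. If $y_x$ is its minimizer, the perturbed density is at most $C\sqrt k\,e^{-3k(y-y_x)^2/2}$ outside the wells,
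and at most $k^{1/20}$ times this inside. Hence $\av{|y-y_x|}\le Ck^{-1/2}+Ck^{1/20}r\le Ck^{-1/2}$.
Since $(x-y_x)/\sigma=\ft(y_x)$, we obtain $|w(\cdot,\sigma)|\le M:=\frac14+Ck^{-1/2}$.
In the wells, $(M^2-f^2)_+=\cO(h/r)$. For $\tau\ge\frac12$, (\ref{odd-upper}) therefore gives
$$
\eps(\tau)\le\frac23M^3+C(h/r)^2+\frac Ck\le\frac1{96}+Ck^{-1/2}.
$$
For $\tau\le\frac12$ we normalize $f$ and use (\ref{sandwich}) and (\ref{D-bound}), which give
$\eps(\tau)\le\frac1{12}(\frac25)^3+o(1)<\frac1{96}$. This proves (\ref{wells}).

Let $y_0=\frac14+\frac12\sqrt h$ and $\tau=1$. By (\ref{tri-Phi}), $\Phi(\pm y_0)=-\frac34h$, while $\Phi\ge0$ outside
the two wells at $\pm y_0$. The jump of $v$ at the origin is thus at least $2(y_0-r)$, and
$\cD(f)\ge\frac1{96}+c\sqrt h$.

Let $y_0=\frac14-\frac12\sqrt h$ and let $\tau>0$ be arbitrary. Since $F$ is minimal at $\pm\frac12$, there is no shock
at $x=\frac12$, and the largest minimizer $b$ of $\Phi$ lies in $[0,\frac12]$. The jump at the origin is $2b/\tau=2|f(b)|$.
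If $b$ lies in the well, then $\Phi(b)\le\Phi(0)$ gives $1/\tau\le1+Ch$, so $b/\tau\le\frac14-\frac13\sqrt h$.
Otherwise $b/\tau=\frac14-|b-\frac14|$. In that case $|b-\frac14|\le\delta\sqrt h$ would imply
$|1/\tau-1|\le C\delta\sqrt h$, and then $\Phi(y_0)-\Phi(b)\le C\delta h-h$ by (\ref{tri-Phi}).
This is impossible for a small absolute $\delta>0$. So the jump at the origin is at most $J:=\frac12-c\sqrt h$.

The sum of all jumps is at most $\frac12\|f'\|_{L^1}\le\frac12+Ch/r$. The jumps away from the origin
come in equal pairs, so they too are at most $J$. By the convexity of the cube,
$$
12D(\tau)\le J^3+\Big(\frac12+\frac{Ch}r-J\Big)^3\le\frac18-c\sqrt h .
$$
Hence $\cD(f)\le\frac1{96}-c\sqrt h$. Since $k^3\sqrt h\asymp\cE^{5/4}\sqrt{\log\cE}$, the two examples and (\ref{wells})
complete the proof of Theorem \ref{t-uniform}.

\medskip

It remains to prove Theorem \ref{t-max}. We start with a rearrangement inequality.
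The function $-w_x$ solves an equation of Keller--Segel type, and we adapt the comparison of mass concentrations
used for such equations by D\'{\i}az and Nagai \cite{DN}; see \cite{Vazquez} for the general method.
Let $f^\sharp$ be the odd function for which $-(f^\sharp)'$ is the symmetric decreasing rearrangement of $-f'$
on $[-\frac12,\frac12]$. It is periodic, convex on $[0,\frac12]$, and $E(f^\sharp)=E(f)$.
Let $w^\sharp$ and $\eps^\sharp$ correspond to $f^\sharp$.

\begin{lemma}
\label{l-rearrange}
Let $f\ne0$. Then $\eps(\tau)\le\eps^\sharp(\tau)$ for all $\tau>0$. If equality holds for one $\tau>0$,
then $f$ is a translate of $f^\sharp$. Moreover, $w^\sharp(\cdot,\tau)$ is convex on $[0,\frac12]$.
\end{lemma}

\begin{proof}
For $0\le\ell\le1$ put
$$
A(\ell,\tau)=\max_{S\subset\T,\ |S|=\ell}\int_S(-w_x)dx,\qquad B(\ell,\tau)=-2w^\sharp(\ell/2,\tau).
$$
These functions are continuous, and they agree for $\tau=0$ and for $\ell=0,1$. With $\nu=1/(2k)$,
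we have $B_\tau=4\nu B_{\ell\ell}+BB_\ell$.

Suppose that, at some time $\tau>0$, the difference $A-B$ is maximal at $\ell\in(0,1)$. By (\ref{CH}), $w_x(\cdot,\tau)$ is
analytic and nonconstant. The optimal set $S$ is therefore a superlevel set of $-w_x$, whose closure is a finite union
of disjoint arcs $[a_i,b_i]$. The function
$$
\Psi=\sum_i\big[w(a_i,\tau)-w(b_i,\tau)\big]-B\Big(\sum_i(b_i-a_i),\tau\Big)
$$
has a local maximum with respect to the endpoints, so $w_x(a_i)=w_x(b_i)=-B_\ell$. Let $d_i=w_{xx}(a_i)-w_{xx}(b_i)$.
Translating one arc gives $d_i\le0$, and dilating it about its center gives $d_i\le4B_{\ell\ell}$. Consequently,
\begin{equation}
\label{Psi}
\Psi_\tau=\nu\Big(\sum_id_i-4B_{\ell\ell}\Big)+B_\ell\Psi\le B_\ell\Psi .
\end{equation}
If $f$ is Lipschitz, then so is $f^\sharp$, and $B_\ell$ is bounded by the identity $w_x=\av{f'}-k\,{\rm Var}f$
applied to $w^\sharp$. For $\Lambda>\sup B_\ell$, (\ref{Psi}) excludes a positive maximum of $e^{-\Lambda\tau}(A-B)$
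on any rectangle $[0,1]\times[0,T]$. Thus $A\le B$. This extends to all $f$ by approximation,
since rearrangement is continuous in $L^2$.

Define $A^\sharp$ from $w^\sharp$ in the same way as $A$. Then $A\le B\le A^\sharp$. Applied to $f^\sharp$ itself,
this gives $B=A^\sharp$. Hence $B$ is concave in $\ell$, which is the last claim. The derivatives $A_\ell$ and $B_\ell$ are the
decreasing rearrangements of $-w_x$ and $-w^\sharp_x$. Since $A$ is concave and $B-A\ge0$ vanishes at $\ell=0,1$,
$$
2k(\eps^\sharp-\eps)=\int_0^1(B_\ell-A_\ell)^2d\ell+2\int_0^1A_\ell(B-A)_\ell\,d\ell\ge\int_0^1(B_\ell-A_\ell)^2d\ell .
$$

Suppose that equality holds at time $\tau$, so that $A=B$ at that time. For $0<\sigma<\tau$, let $\tilde B$ be obtained
by rearranging $w$ at time $\sigma$ instead of time $0$. The inequality just proved and the comparison principle give
$A\le\tilde B\le B$ on $[\sigma,\tau]$. Thus $\tilde B=B$ at time $\tau$. Backward uniqueness, which the Burgers equation inherits
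from the heat equation, gives $A=B$ at time $\sigma$. So $A\equiv B$ up to time $\tau$.

Fix $\sigma\in(0,\tau)$ and a regular value in the range of $-w_x(\cdot,\sigma)$. For its superlevel set,
$\Psi$ has the local maximum $0$ with respect to the endpoints and the time. By (\ref{Psi}), $\sum d_i=4B_{\ell\ell}$.
Every $d_i$ is now strictly negative and at most $4B_{\ell\ell}$, so there is only one arc $[a,b]$.
The Hessian of $\Psi$ in $(a,b)$ is nonpositive, and its quadratic form vanishes on $(-1,1)$.
This vector is then in its kernel, which gives $w_{xx}(a)=-w_{xx}(b)$. Hence the center of the arc is locally independent
of the level. It is also continuous across the finitely many critical levels, because the arcs are nested and
their length is continuous. So $-w_x(\cdot,\sigma)$ is symmetric decreasing about a point. We finish by letting $\sigma\to0$.
\end{proof}

We now study the functional (\ref{J}). Let $H$ be the Heaviside function. Then $\cJ(W)$ is finite exactly when
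$e^{-W}$ has a finite first moment and $W''-2H\in L^2(\R)$. In that case
\begin{equation}
\label{J2}
\cJ(W)=\frac14\int_\R(W''-2H)^2dz-W'(0)-\int_\R ze^{-W}dz .
\end{equation}
Indeed, the integrand of (\ref{J}) equals $\frac14(W''-2H)^2+(P-H)+(H-P)W''$. Fubini's theorem gives
$\int(P-H)=-\int ze^{-W}$ and $\int(H-P)W''=\int(W'-W'(0))e^{-W}=-W'(0)$.
The existence of a minimizer will come out of the proof of Theorem \ref{t-max}.

\begin{lemma}
\label{l-layer}
The infimum $\gamma$ does not change if we require $W''=2H$ outside a bounded interval.
Up to translation, $\cJ$ has at most one minimizer $W_*$, and $W_*'$ has a finite negative limit at $-\infty$.
\end{lemma}

\begin{proof}
Let $\cJ(W)<\infty$. As $z\to+\infty$ we have $W'\sim2z$. If we continue $W$ beyond a large point $R$ as a $C^1$ function with $W''=2$,
the new tail has small mass and small first moment. As $z\to-\infty$, the positive function $z^2e^{-W}$ has lower limit zero.
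There are therefore arbitrarily large $R'$ such that this function is arbitrarily small at $-R'$ and has a nonnegative derivative there,
that is, $W'(-R')\le-2/R'$. The affine continuation of $W$ to the left of $-R'$ has mass and first absolute moment
at most $R'^2e^{-W(-R')}$. After normalization, (\ref{J2}) gives the first claim.

Let $W$ be a minimizer, translated so that $\int ze^{-W}dz=0$. By (\ref{J2}), it satisfies
\begin{equation}
\label{ODE}
W''''=-2ze^{-W}.
\end{equation}
Hence $W'''$ has limits at $\pm\infty$, which vanish because $W''-2H\in L^2$. Thus
$W'''(z)=2\int_z^\infty se^{-W}ds>0$, and $W''$ increases from $0$ to $2$. Since $W$ is convex, $e^{-W}$ decays exponentially,
and so do $W'''$ and $W''-2H$. It follows that $W'$ has a finite limit at $-\infty$, which is negative because $e^{-W}$
is integrable. Likewise $W'-2z$ has a limit $p_+$ at $+\infty$.

Multiply (\ref{ODE}) by $zW'$ and integrate. The right side gives $-4\int ze^{-W}dz=0$, and integration by parts on the left yields
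$\frac32\int[(W'')^2-4H]dz=2p_+$. By (\ref{J2}),
$$
\gamma=\frac14\int_\R[(W'')^2-4H]dz-p_+=-\frac23p_+ .
$$
So $p_+$ is the same for all minimizers.

Suppose that the difference $Y$ of two such minimizers is not identically zero. It is analytic and satisfies $Y''''=zg(z)Y$,
where $g>0$ decays exponentially at both ends. Moreover, $Y''$ and $Y'''$ decay exponentially at both ends, and $Y'$ does so
at $+\infty$. Hence
$$
Y(z)=Y(+\infty)+\frac16\int_z^\infty(s-z)^3sg(s)Y(s)ds .
$$
Uniqueness for this Volterra equation shows that $Y(+\infty)\ne0$, say $Y(+\infty)>0$. Then $Y>0$ on $[0,\infty)$, and
$(-1)^jY^{(j)}(0)>0$ for $0\le j\le3$. The analogous equation at $-\infty$ shows that $Y$ has a nonzero affine asymptote there.
So $Y$ has finitely many zeros.

Let $n_j$ be the number of zeros of $Y^{(j)}$ in $(-\infty,0)$, counted with multiplicity. We apply Rolle's theorem.
For $j=0,1,2$, the opposite signs of $Y^{(j)}(0)$ and $Y^{(j+1)}(0)$ give an additional zero of $Y^{(j+1)}$ to the right
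of the last zero of $Y^{(j)}$. For $j=2,3$, the point $-\infty$ acts as an additional zero of $Y^{(j)}$. Thus
$$
n_1\ge n_0,\qquad n_2\ge n_1,\qquad n_3\ge n_2+1,\qquad n_4\ge n_3 .
$$
But the differential equation gives $n_4=n_0<\infty$, a contradiction.
\end{proof}

The proof of Theorem \ref{t-max} begins with a lower bound. Let $W$ be admissible in (\ref{J}), with $W''=2H$ outside a bounded
interval, and let $p_0=-W'(-\infty)>0$. Define an odd $f$ and a time $\tau$ by
$$
f(y)+\frac y\tau=k^{-1/2}\big[W'(z)+p_0(1-4y)\big],\qquad z=\sqrt k\Big(y-\frac14\Big),\quad 0\le y\le\frac12,
$$
and by the condition $f(\frac12)=0$. For large $k$ we have $f(0)=0$, $\tau=1+\cO(k^{-1/2})$ and
$f'-\ft'=W''(z)-2H(z)+\cO(k^{-1/2})$. Expanding the square of $f'-\ft'$ and integrating over $[0,\frac12]$ gives
$$
\frac12\big(\|f'\|_{L^2}^2+1\big)=-4f(\tfrac14)+k^{-1/2}\int_\R(W''-2H)^2dz+\cO(k^{-1}).
$$
Here $-4f(\frac14)=1/\tau-4k^{-1/2}W'(0)$. In particular $\|f'\|_{L^2}=1+\cO(k^{-1/2})$, so the left side equals
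$\|f'\|_{L^2}+\cO(k^{-1})$. In the variable $z$, the density $\hat\rho$ is proportional to
$e^{-W(z)+2p_0z^2/\sqrt k}$ on $|z|\le\sqrt k/4$. This is bounded by the integrable function $e^{-W(z)+p_0|z|/2}$, so
$\bar y=\frac14+k^{-1/2}(\int ze^{-W}dz+o(1))$. By (\ref{J2}),
$$
\frac{\bar y}\tau=\frac14\|f'\|_{L^2}-\big(\cJ(W)+o(1)\big)k^{-1/2}.
$$
We insert this in (\ref{odd-lower}) and normalize $f$, which replaces $k$ by $k\|f'\|_{L^2}$. The new parameter is
asymptotic to $k$ and takes all large values. By Lemma \ref{l-layer},
\begin{equation}
\label{sup-lower}
\sup\big\{\eps(\tau):\ \|f'\|_{L^2}=1,\ \tau>0\big\}\ge\frac1{96}-\Big(\frac\gamma8+o(1)\Big)k^{-1/2}.
\end{equation}

Now maximize $\eps(\tau)$ over $\tau$ and over the ball $\|f'\|_{L^2}\le1$. By (\ref{sup-lower}), (\ref{sandwich})
and (\ref{D-bound}), only times $\tau=1+o(1)$ compete. The potentials $F$ form a compact subset of $C(\T)$,
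and $\eps$ is continuous in $(F,\tau)$ by (\ref{CH}). So the maximum is attained. From now on, $(f,\tau)$ is any maximizing pair.
Then $\tau\to1$ and $\eps(\tau)\to\frac1{96}$, and Lemma \ref{l-points} applies.

Let $\lambda$ be the derivative (\ref{variation}) in the direction $\chi=F$. Up to an affine function,
$-kF=\log\rho_x+ky^2/(2\tau)$. Also $\av{\log^2\rho_x}\le C\log^2k$ by (\ref{tails}). Using (\ref{monotone})
with $\eps'(\tau)=0$, and (\ref{q-small}), we find
$$
\lambda=\frac k{4\tau^4}\int_0^1\av{q^2}dm+\frac1{2\tau^3}\int_0^1\av{q\log\rho_x}dm
=3\eps(\tau)+\cO(k^{-1/2}\log k)\to\frac1{32}.
$$
Since $\lambda>0$, we must have $\|f'\|_{L^2}=1$. The maximizers over the ball are thus exactly those of Theorem \ref{t-max},
and they satisfy the Euler--Lagrange equation
\begin{equation}
\label{EL}
\lambda\int_\T f'\chi''dy=-\frac k{2\tau^3}\int_0^1\av{q\chi}\,dm,\qquad\chi\in H^2_{\rm per}(\T).
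\end{equation}

By Lemma \ref{l-rearrange}, $f=f^\sharp$ after a translation. Let $M=\max|f|$ be attained at $y_M\in[0,\frac12]$.
Then (\ref{odd-upper}) with $\sigma=0$ gives $M\ge\frac14-o(1)$, and
$$
0\le\int_0^{1/2}\big(f'-{\rm sign}(y-y_M)\big)^2dy=1-4M\to0 .
$$
Since $\int_0^{1/2}f'dy=0$, it follows that $y_M\to\frac14$ and $f\to\ft$ in $H^1_{\rm per}(\T)$.

We next describe the phase $\Phi$. Its derivative $\Phi'=f+y/\tau$ is odd, and convex on $[0,\frac12]$.
It satisfies $|\Phi'|\le1/(2\tau)$ on $[-\frac12,\frac12]$ and $\Phi'(y+1)=\Phi'(y)+1/\tau$.
Hence $\pm\Phi'(y)\ge1/(2\tau)$ for $\pm y\ge\frac12$. Take $x$ and $y_j$ from Lemma \ref{l-points}; by reflection,
we may assume $x\le0$. Since $\phi_{x,\tau}'=\Phi'-x/\tau$, we get
$$
-\frac12<y_2<y_3<\frac12,\qquad \Phi'(y_2)>\Phi'(y_3),\qquad \Phi'(y_3)\le-ck^{-1/2}.
$$
In particular, $\Phi'$ is not monotone on $[-\frac12,\frac12]$. So there is $b\in(0,\frac12)$ such that $\Phi'$ is negative on $(0,b)$,
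vanishes at $b$, and increases on $[b,\frac12]$. The displayed inequalities force $y_3\in(0,b)$.
Also $b=\tau|f(b)|\le\frac14+o(1)$.

The slope of $\Phi'$ between $y_3$ and $y_4$ is at least $c$, so $\Phi''\ge c$ on $[y_4,\frac12]$.
As $\Phi''\to0$ in $L^2(0,\frac14)$, we have $y_4\ge\frac14-o(1)$, and hence $b\to\frac14$.
Put $y_*=b-k^{-1/2}$ if $y_4\le b-k^{-1/2}$, and $y_*=y_3$ otherwise. In both cases $0<b-y_*\le Ck^{-1/2}$ and
$\Phi'(y_*)\le-ck^{-1/2}$. Convexity of $\Phi'$ now gives $\Phi'(y)\le-ck^{-1/2}y$ on $[0,y_*]$ and $\Phi''\ge c$ on $[b,\frac12]$.
Moreover, $\Phi''$ is monotone on $[0,\frac12]$ and bounded in $L^2$. We conclude that
\begin{equation}
\label{barrier}
k[\Phi(y)-\Phi(b)]\ge c\sqrt k\,\big||y|-b\big|-C\ \ \mbox{on }\R,\qquad |\Phi''|\le C\ \ \mbox{on }[\tfrac18,\tfrac38].
\end{equation}
With $d=||y|-b|$, this implies $\rho_0(b)\asymp\sqrt k$ and $\rho_0(y)\le C\sqrt k\,e^{-c\sqrt k\,d}$.

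These bounds show that (\ref{odd-lower}) is nearly an equality. For $0\le x\le k^{-3/4}$ we have $\xi=kx/\tau\le2k^{1/4}$, and
$|\cosh\xi y/\cosh\xi b-1|\le\xi d\,e^{\xi d}$. The identity in (\ref{tilt}) then gives
$$
V+m^2=\av{y^2}_0+\cO(\xi/k)=\bar y^2+\cO(k^{-3/4}).
$$
At $x=k^{-3/4}$, the weight $e^{\xi(y-b)}$ is at most $e^{-ck^{1/4}}$ for $y<0$, so $V\le\av{(y-b)^2}_x\le C/k$.
The same bound on $V$ holds for $k^{-3/4}\le x\le\frac12$, since $V$ decreases in $x$ by (\ref{CH}) and the convexity in
Lemma \ref{l-rearrange}. As $V$ is even, $V\le(\bar y^2-m^2)_++Ck^{-3/4}$ for all $|m|\le\frac12$. By (\ref{variance}),
\begin{equation}
\label{near}
\eps(\tau)\le\frac23\Big(\frac{\bar y}\tau\Big)^3+Ck^{-3/4}.
\end{equation}

Let $P(y)=\int_0^y\hat\rho$. The integral $\int_0^{1/2}\Phi'\hat\rho\,dy=k^{-1}[\hat\rho(0)-\hat\rho(\frac12)]$ is $\cO(e^{-c\sqrt k})$.
Up to this error, $\bar y/\tau$ equals $-\int_0^{1/2}f\hat\rho\,dy=\int_0^{1/2}f'(P-\frac12)dy$.
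Using $\int_0^{1/2}(f')^2dy=\frac12$ and completing the square, we obtain
\begin{equation}
\label{deficit}
\frac14-\frac{\bar y}\tau=\int_0^{1/2}\Big[P(1-P)+\Big(P-\frac{f'+1}2\Big)^2\Big]dy+\cO(e^{-c\sqrt k}).
\end{equation}
Put $z=\sqrt k(y-b)$ and $e^{-W_k(z)}=k^{-1/2}\hat\rho(y)$. Then $W_k'=\sqrt k\,\Phi'$ and $W_k''=f'+1/\tau$.
We have $W_k'(0)=0$, and (\ref{barrier}) bounds $W_k(0)$ and, locally uniformly, $W_k''$.
Every sequence $k\to\infty$ thus has a subsequence along which $W_k\to W$ in $C^1_{\rm loc}$ and weakly in $H^2_{\rm loc}$.
Since $e^{-W_k}\le Ce^{-c|z|}$, the limit satisfies $\int e^{-W}dz=1$, and the distribution functions converge uniformly.
By (\ref{deficit}) and weak lower semicontinuity, and then by (\ref{near}) and (\ref{sup-lower}),
$$
\gamma\le\cJ(W)\le\liminf\sqrt k\Big(\frac14-\frac{\bar y}\tau\Big)\le\limsup\sqrt k\Big(\frac14-\frac{\bar y}\tau\Big)\le\gamma .
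$$
Hence $W$ minimizes $\cJ$. In particular $\gamma>0$, and by Lemma \ref{l-layer}, $W'(-\infty)=-p$ does not depend on the subsequence.
The expansion of $E(u_*)$ in (\ref{two-terms}) follows from (\ref{near}) and (\ref{sup-lower}).

To compute the energy loss, we use (\ref{EL}) to show that $\Phi'$ is almost linear between the two boundary layers.
For all $x\in\R$ and $|y|\le b$,
\begin{equation}
\label{cell}
\rho_x(y)\le C\sqrt k\,e^{-c\sqrt k(b-|y|)}\int_{-1/2}^{1/2}\rho_x(s)ds .
\end{equation}
Indeed, if $x\ge0$ and $b\le s\le b+k^{-1/2}$, then $\rho_x(y)\le\rho_x(s)e^{-k[\Phi(y)-\Phi(s)]}$.
We apply (\ref{barrier}) and integrate in $s$. The case $x\le0$ is symmetric.

Given $0<\delta<b/2$, let $\chi\in H^2_{\rm per}(\T)$ be the even function with
$$
\chi''=-\frac1{b-2\delta}\ \mbox{ on }(0,b-2\delta),\quad \chi''=\frac1\delta\ \mbox{ on }(b-2\delta,b-\delta),\quad
\chi=0\ \mbox{ on }[b-\delta,\tfrac12].
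$$
Then $0\le\chi\le(b-\delta-|y|)_+$ on $[-\frac12,\frac12]$. Since $\rho_x(y+n)=\rho_{x-n}(y)$ for integers $n$, we can sum (\ref{cell})
over the periods, and find $\av{\chi^2}\le Ck^{-1}e^{-c\sqrt k\,\delta}$ for all $x$.
By (\ref{EL}), (\ref{q-small}) and the Cauchy--Schwarz inequality,
$$
\frac1\delta\int_{b-2\delta}^{b-\delta}\Phi''dy-\frac{\Phi'(b-2\delta)}{b-2\delta}
=\frac12\int_\T f'\chi''dy\le Ce^{-c\sqrt k\,\delta}.
$$
As $\Phi''$ is nondecreasing, this gives $0\le y\,(\Phi'(y)/y)'\le Ce^{-c\sqrt k(b-y)}$ almost everywhere on $(0,b)$.
Integrating from $y$ to $y_R=b-Rk^{-1/2}$, we obtain
$$
\Big|\sqrt k\,\Phi'(y)-\frac y{y_R}W_k'(-R)\Big|\le Ce^{-cR},\qquad 0<y\le y_R,\quad R\ge0 .
$$
The choice $R=0$ shows that $\sqrt k\,\Phi'$ is bounded on $[0,b]$. Letting first $k\to\infty$ along a subsequence as above
and then $R\to\infty$, we see that $\sqrt k\,\Phi'(y)\to-4py$ for $0<y<\frac14$. The limit is the same for all subsequences.

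By Proposition \ref{p-classical}(a), for $0<x\le\frac12$ we have $v(x,\tau)=f(y)$, where $x=y+\tau f(y)$ and $b<y\le\frac12$.
We change variables as in \cite{P2} and use $f(b)=-b/\tau$, which gives $K(v(\tau))=\int_b^{1/2}f^2dy+b^3/(3\tau^2)$. Therefore
\begin{align*}
\sqrt k\,\big[K(f)-K(v(\tau))\big]&=\sqrt k\int_0^b\Big(f^2-\frac{y^2}{\tau^2}\Big)dy\\
&=\int_0^b\sqrt k\,\Phi'\Big(\Phi'-\frac{2y}\tau\Big)dy\ \longrightarrow\ \int_0^{1/4}8py^2dy=\frac p{24}.
\end{align*}
By Lemma \ref{l-energy}, the same limit holds with $w$ in place of $v$, and this is (\ref{loss}).
The remaining relations in (\ref{two-terms}) follow from $\tau\to1$ and $K(f)\to K(\ft)=\frac1{96}$.
This proves Theorem \ref{t-max}.

\end{document}
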